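\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\OW}{\mathrm{OW}}
\newcommand{\CW}{\mathrm{CW}}
\newcommand{\MM}{\mathrm{MM}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\brk}{\underline{R}}
\newcommand{\bcr}{\underline{\mathrm{cr}}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\wt}{\operatorname{wt}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Approximate diagonalization, orbit closures\\ and the border rank of repeated tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

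\begin{abstract}
Commuting matrices need not be approximately simultaneously diagonalizable (ASD), and a symmetric tensor with commuting slices need not be a limit of orthogonally decomposable tensors. We show that these failures become negligible under repetition: the direct sum of $m$ copies of any commuting tuple is ASD once $o(m)$ diagonal entries are appended. There is a similar statement for orthogonal decompositions. It follows that border rank and border cactus rank have the same amortized value on every tensor.

An efficient version of the construction determines asymptotically the border rank of long matrix products. The product of an $n\times n$ matrix by an $n\times m$ matrix has border rank $(2+o(1))nm$ when $n$ and $\log m/\log^2 n$ tend to infinity. For quasi-polynomial $m$ the product can be computed exactly with $6nm$ multiplications, or with $O(nm\log^3n)$ arithmetic operations in total.
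\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

This paper is about the gap between two properties of a tuple of matrices: to commute, and to be a limit of simultaneously diagonalizable tuples. The first is defined by quadratic equations. The second governs several orbit closures in the theory of tensors, and is much harder to understand. We show that the gap closes when many copies of the same tuple are considered together.

A {\em $k$-tuple of size $n$} is a list $A=(A_1,\ldots,A_k)$ of matrices in $M_n(\cc)$. Direct sums of tuples are formed entry by entry, and $A^{\oplus m}$ is the direct sum of $m$ copies of $A$.

\begin{definition}
A tuple is {\em ASD} if it is a limit of simultaneously diagonalizable tuples. A tuple of symmetric matrices is {\em symmetrically ASD} if the approximating matrices can be chosen symmetric.
\end{definition}

Every commuting pair is ASD by the Motzkin--Taussky theorem~\cite{MT}. This is false for four matrices~\cite{Ger} and even for three~\cite{Gur}; see~\cite{OCV} for a survey.

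The same phenomenon occurs for tensors. We identify symmetric tensors of order 3 with cubic forms, and we equip $\cc^n$ with the bilinear form $\langle x,y\rangle=\sum_i x_iy_i$.

\begin{definition}
$\OW_n$ is the set of cubic forms $\sum_{j=1}^n\alpha_j\langle v_j,x\rangle^3$ where $\alpha_j\in\cc$ and $v_1,\ldots,v_n$ is an orthonormal basis of $\cc^n$.
\end{definition}

Over the reals, such decompositions exist exactly when the slices of the tensor commute~\cite{BDHR,Koi}. Over $\cc$ the set $\OW_n$ is not closed. Koiran~\cite{Koi} asked for a description of its closure $\overline{\OW_n}$, as a model for the problem of describing tensors of small border rank. He showed that the slices of a tensor in $\overline{\OW_n}$ are ASD, and that commuting slices do not suffice for membership. He also asked whether an ASD tuple of symmetric matrices is symmetrically ASD. Biaggi, Draisma and Seynnaeve~\cite{BDS} then related $\overline{\OW_n}$ to smoothable Gorenstein algebras, and showed that commutativity is insufficient for all $n\geq12$.

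\subsection{Results and methods}

Our first result is a Motzkin--Taussky theorem for any number of matrices.

\begin{theorem}\label{th:asd}
For all $n,k$ there are constants $C$ and $\theta<1$ with the following property. For every commuting $k$-tuple $A$ of size $n$ and every $m\geq1$, there is a tuple $D$ of diagonal matrices of size at most $Cm^\theta$ such that
$$A^{\oplus m}\oplus D\quad\text{is ASD.}$$
If the $A_i$ are symmetric, $D$ can be chosen so that this tuple is symmetrically ASD.
\end{theorem}

Repetition is essential here. For $m=1$ the size of $D$ may have to be quadratic in $n$ (Remark~\ref{rem:onecopy}), whereas for large $m$ it is a vanishing fraction of the total size. The theorem also shows that there is no difference between ASD and symmetrically ASD at this level.

To repeat the slices of a symmetric tensor while keeping it symmetric, we use the Coppersmith--Winograd tensor~\cite{CW90}. This is the cubic form
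$$\CW_m=3z(x_1^2+\cdots+x_m^2)+3z^2y$$
on a space of dimension $m+2$ with the quadratic form $2zy+\sum_l x_l^2$. Let $T$ be a symmetric tensor of size $n$, viewed as a trilinear form. Its Kronecker product with $\CW_m$ is
\begin{equation}\label{eq:TCW}
T\boxtimes\CW_m=3\sum_{l=1}^mT(z,x_l,x_l)+3T(z,z,y),
\end{equation}
where now $z,y,x_l\in\cc^n$ and the quadratic form is $2\langle z,y\rangle+\sum_l\langle x_l,x_l\rangle$. In an orthonormal basis, this is a tensor of size $n(m+2)$.

\begin{theorem}\label{th:ow}
For every $n$ there are constants $C$ and $\theta<1$ with the following property. Let $T$ be a symmetric tensor of order 3 and size $n$.
\begin{itemize}
\item[(i)] If the slices of $T$ commute, then for every $m\geq1$ there is $e\leq Cm^\theta$ such that $T\boxtimes\CW_m$ is obtained from a form in $\overline{\OW_{n(m+2)+e}}$ by setting the last $e$ variables to $0$.
\item[(ii)] If the slices of $T$ do not commute, any such $e$ is larger than $m/2$.
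\end{itemize}
\end{theorem}

These theorems answer the amortized versions of the questions above. They do not give a membership test for $\overline{\OW_n}$ itself.

The proof of Theorem~\ref{th:asd} has two steps. First, a commuting nilpotent tuple becomes ASD when a large zero block is appended. A related use of padding, for algebras, appears in~\cite{FJM}. Second, the zero block can be {\em recycled}. After a translation it is a scalar block, and scalar blocks are precisely what is needed to approximate further copies of the tuple. Each round of recycling multiplies the wasted fraction by a constant smaller than 1.

The idea that an approximate algorithm leaves over a reusable scalar block goes back to Sch\"onhage's identity~\cite{Sch} and to its generalization and iteration by Coppersmith and Winograd~\cite{CW82}. They used it to lower the exponent of matrix multiplication. We use it for arbitrary commuting tuples, and without losing even a constant factor.

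\subsection{Border rank and the cactus barrier}

We write $R$ for tensor rank and $\brk$ for border rank. The {\em cactus rank} of a tensor is the smallest length of a finite subscheme of the variety of rank one tensors whose linear span contains it~\cite{BB,BR}. The {\em border cactus rank} $\bcr$ is obtained by passing to limits, and $\bcr\leq\brk$. The gap can be large: $n\times n\times n$ tensors have cactus rank $O(n)$, but generic border rank at least $n^2/3$.

Linear rank methods cannot prove lower bounds above $\bcr$; see~\cite{Gal,EGOW,Buc}. This is called the cactus barrier, and it is usually regarded as a weakness of these methods. Nonlinear equations that go past it were recently found in~\cite{DM}. Our next result shows that the barrier comes from actual decompositions.

If $T$ is a tensor of order $d$, then $T\otimes\Id_m$ is a tensor of order $d+2$. If $d=3$, we also write $T^{[m]}$ for the tensor of order 3 whose slices are the matrices $T_i^{\oplus m}$. It represents the evaluation of a bilinear map on $m$ inputs which share their first argument.

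\begin{theorem}\label{th:cactus}
For every complex tensor $T$,
$$\lim_{m\to\infty}\frac{\brk(T\otimes\Id_m)}{m}=\lim_{m\to\infty}\frac{\bcr(T\otimes\Id_m)}{m}\leq\bcr(T).$$
For tensors of order 3 the same holds with $T^{[m]}$ in place of $T\otimes\Id_m$.
\end{theorem}

Hence the cactus barrier applies to every lower bound technique, linear or not, whose bound is multiplied by $m$ when the tensor is repeated $m$ times. Border rank was already known not to be multiplicative under the tensor product~\cite{CGJ}. Theorem~\ref{th:cactus} shows that a product with an identity matrix is enough to remove the whole gap between $\brk(T)$ and $\bcr(T)$.

\subsection{Algorithmic issues}

Let $\MM(a,b,m)$ be the tensor of the product of an $a\times b$ matrix by a $b\times m$ matrix. Theorem~\ref{th:asd} implies that its border rank is at most $(a+b+o(1))m$ as $m\to\infty$, but the convergence is very slow. With an additional construction, a quasi-polynomial number of columns is enough. Logarithms are in base 2.

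\begin{theorem}\label{th:mm}
There is an absolute constant $c$ such that the following holds for all $n\geq2$.
\begin{itemize}
\item[(i)] If $a,b\leq n$, $0<\epsilon\leq1/2$ and $\log m\geq c\log^2n\,\log(1/\epsilon)$, then
$$(a+b-1)m\leq\brk(\MM(a,b,m))\leq(1+\epsilon)(a+b)m.$$
\item[(ii)] If $\log m\geq c\log^3n$, then $R(\MM(n,n,m))\leq6nm$.
\item[(iii)] If $\log m\geq c\log^2n$, the product of an $n\times n$ matrix by an $n\times m$ matrix is computed by an arithmetic circuit of size $O(nm\log^3n)$.
\end{itemize}
The algorithms in (ii) and (iii) are exact and have integer coefficients.
\end{theorem}

The lower bound in (i) follows the method of Landsberg and Ottaviani~\cite{LO}, who proved that $\brk(\MM(n,n,m))\geq(2n-1)m$. Their bound is thus asymptotically optimal in this range.

The classical upper bound for this shape is due to Lotti and Romani~\cite{LR}. They showed that the exponent of $\MM(n,n,n^t)$ is $t+1+o(1)$ as $t\to\infty$, which gives a cost of $n^{o(1)}$ per entry of the long matrix. Bounds on exponents leave such a factor undetermined. Theorem~\ref{th:mm} replaces it by $2+o(1)$, by $6$ and by $O(\log^3n)$ in the three models. It can be viewed as a counterpart, for products with one long dimension, of Coppersmith's theorem~\cite{Cop} on products with one short dimension.

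When $m$ is exponential in $n\log n$, a linear bound with a non-optimal constant can also be read off from one term in a tensor power of Sch\"onhage's identity. We have not seen this stated. The sharp constant and the quasi-polynomial range are, to our knowledge, new.

\subsection{Open problems}

We do not know the optimal size of $D$ in Theorem~\ref{th:asd}. Nor do we know the exact value of $\lim_m\brk(\MM(a,b,m))/m$, which lies between $a+b-1$ and $a+b$. It would be very interesting to reach polynomial values of $m$ in Theorem~\ref{th:mm}.

In all our results the copies share one factor. An analogue of Theorem~\ref{th:cactus} for direct sums of $m$ independent copies would imply that the exponent of matrix multiplication is 2, by Sch\"onhage's asymptotic sum inequality~\cite{Sch}. Our method does not give this. Finally, we have not treated orthogonal decompositions of ordinary (non symmetric) tensors.

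\section{Background}

\subsection{Tuples and their corners}

We write $0_s$ for the zero tuple of size $s$. For $\gamma\in\cc^k$, the translate $A+\gamma$ is the tuple of matrices $A_i+\gamma_i\Id$. A tuple is {\em nilpotent} if its matrices commute and are nilpotent. The ASD property is preserved by limits, simultaneous conjugation, direct sums, translations and multiplication by a scalar.

A list of matrices of the same format is the list of slices of a tensor of order 3. A simultaneously diagonalizable tuple of size $r$ has tensor rank at most $r$, so an ASD tuple of size $r$ has border rank at most $r$. Passing to submatrices increases neither quantity.

For a list $T=(T_1,\ldots,T_k)$ of $a\times b$ matrices, let $N(T)$ be the nilpotent tuple of size $a+b$ with matrices
$\left(\begin{smallmatrix}0&T_i\\0&0\end{smallmatrix}\right)$.

\begin{lemma}\label{lem:corner}
Let $A$ be an ASD tuple of size $r$, and let $I,J$ be disjoint sets of indices. Let $T$ be the list of submatrices of $A$ with rows in $I$ and columns in $J$. Then $N(T)\oplus0_{r-|I|-|J|}$ is ASD.
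\end{lemma}
\begin{proof}
Let $g_t$ be the diagonal matrix equal to $t^{-1}$ on $I$, to $t$ on $J$ and to $1$ elsewhere. In $t^2g_tAg_t^{-1}$ the entries in $I\times J$ are unchanged, and the others are multiplied by positive powers of $t$. Let $t$ tend to $0$.
\end{proof}

The next observation is the basis of Strassen's lower bound~\cite{Str}.

\begin{lemma}\label{lem:commutator}
If $P$ and $P'$ are obtained from two commuting matrices by deleting the last $e$ rows and columns, then $\rk(PP'-P'P)\leq2e$.
\end{lemma}
\begin{proof}
The upper left block of the commutation relation reads $PP'-P'P=U'V-UV'$, where $U$ and $U'$ have $e$ columns.
\end{proof}

\subsection{Quadratic forms and degenerations}\label{sec:quadratic}

A {\em quadratic space} is a finite-dimensional complex vector space with a nondegenerate symmetric bilinear form. It has an orthonormal basis. A tuple of self-adjoint operators on it is therefore the same thing as a tuple of symmetric matrices up to orthogonal conjugation. We call this the {\em symmetric case}, as opposed to the {\em general case}. In the symmetric case, conjugation always means orthogonal conjugation. The stability properties listed above then hold for symmetrically ASD tuples.

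The joint generalized eigenspaces of a commuting self-adjoint tuple are pairwise orthogonal, hence nondegenerate. In particular, a simultaneously diagonalizable symmetric tuple is diagonal in some orthonormal basis.

We say that $A$ {\em degenerates} to $B$ if $B$ is a limit of conjugates of $A$. Degeneration is transitive, and it preserves the ASD property in both cases.

\begin{lemma}\label{lem:degen}
Let $A$ be a nilpotent tuple acting on a space $E$, and let $U$ be an invariant subspace.
\begin{itemize}
\item[(i)] In the general case, $A$ degenerates to the direct sum of the tuples induced on $U$ and on $E/U$.
\item[(ii)] In the symmetric case, if $U\subseteq U^\perp$, then $A$ degenerates to the orthogonal direct sum of the tuple induced on $U^\perp/U$ and a nilpotent tuple. The latter is zero if $\dim U=1$.
\item[(iii)] In both cases, $A$ degenerates to the zero tuple.
\end{itemize}
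\end{lemma}
\begin{proof}
For (i), conjugate by the map equal to $t$ on $U$ and to $1$ on a complement, and let $t\to0$.

For (ii), choose a totally isotropic subspace $U'$ in duality with $U$, and let $W=(U\oplus U')^\perp$. Then $U^\perp=U\oplus W$ is invariant. The map equal to $t$, $1$, $t^{-1}$ on $U$, $W$, $U'$ is orthogonal. Conjugating by it and letting $t\to0$, we obtain the block diagonal part of $A$. The block on $W$ is the tuple induced on $U^\perp/U$. The other two blocks are nilpotent, so they vanish if they have size 1.

We prove (iii) by induction on the size. Suppose that $A\neq0$. Take a nonzero product of the $A_i$ of maximal length, and a nonzero vector $v$ in its image. All the $A_i$ vanish on $v$. In the general case we apply (i) to $U=\cc v$. In the symmetric case we have $v=A_iw$ for some $i$ and $w$, so $\langle v,v\rangle=\langle w,A_iv\rangle=0$ and we can apply~(ii).
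\end{proof}

\section{The ASD property}

We treat the general and the symmetric case together. Throughout this section, in the symmetric case, ``ASD'' stands for ``symmetrically ASD''.

\subsection{Padding}

\begin{proposition}\label{prop:padding}
Let $A$ be a nilpotent $k$-tuple of size $n$ and let $r=2n^{k+1}$. Then $A\oplus0_{r-n}$ is ASD.
\end{proposition}
\begin{proof}
Consider the algebras
$$Q_t=\cc[u_1,\ldots,u_k]/(u_1^n-t,\ldots,u_k^n-t),\qquad Q=Q_0.$$
We identify them as vector spaces through the basis of monomials with all exponents less than $n$. Let $(f,g)$ be the coefficient of $(u_1\cdots u_k)^{n-1}$ in the product $fg\in Q_t$. On two basis monomials this form equals 1 if the exponents of each variable add up to $n-1$, and 0 otherwise. It is thus nondegenerate and independent of $t$. The operators of multiplication by the $u_i$ are self-adjoint, depend continuously on $t$, and are simultaneously diagonalizable for $t\neq0$. Hence multiplication by $u_1,\ldots,u_k$ on $Q^{2n}$ is a nilpotent, symmetrically ASD tuple of size $r$. We show that it degenerates to $A\oplus0_{r-n}$.

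Since $A_i^n=0$, the tuple $A$ makes $\cc^n$ a $Q$-module, and there is a surjective $Q$-linear map $\pi:Q^n\to\cc^n$. In particular $\cc^n$ is a quotient of $Q^{2n}$. In the general case we conclude by Lemma~\ref{lem:degen}(i) and (iii).

In the symmetric case, define an operator $H$ on $Q^n$ by $(f,Hg)=\langle\pi f,\pi g\rangle$. It is self-adjoint. It commutes with the $u_i$ because the $A_i$ are symmetric. The map
$$\iota:Q^n\to Q^{2n},\qquad\iota(f)=\tfrac12\bigl((H+1)f,\ \sqrt{-1}\,(H-1)f\bigr)$$
is therefore $Q$-linear. It is injective, and
$$(\iota f,\iota g)=\tfrac14\bigl(f,\ (H+1)^2g-(H-1)^2g\bigr)=\langle\pi f,\pi g\rangle.$$
The invariant subspace $U=\iota(\ker\pi)$ thus satisfies $U\subseteq\iota(Q^n)\subseteq U^\perp$. Moreover $\iota(Q^n)/U$ is an invariant subspace of $U^\perp/U$, isomorphic to $\cc^n$ with its form and its tuple $A$. Being nondegenerate, it is an orthogonal direct summand. We conclude by Lemma~\ref{lem:degen}(ii) and (iii).
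\end{proof}

\begin{remark}\label{rem:onecopy}
A large amount of padding can be necessary. Let $T$ be a generic $n\times n\times n$ tensor. The tuple $N(T)$ has size $2n$. If $N(T)\oplus D$ is ASD, its size is at least $\brk(T)$, which is at least $n^2/3$ by a dimension count.
\end{remark}

\subsection{Recycling the padding}

\begin{lemma}\label{lem:recycle}
Suppose that $A\oplus0_s$ is ASD, and let $B$ be a nilpotent ASD tuple of size $p$. Then $A^{\oplus p}\oplus B^{\oplus s}$ is ASD.
\end{lemma}
\begin{proof}
Write $B=\lim_\nu B_\nu$, where $B_\nu$ is conjugate to a diagonal tuple $D_\nu$. Let $\gamma_{\nu,1},\ldots,\gamma_{\nu,p}\in\cc^k$ be the diagonal entries of $D_\nu$. They tend to $0$ because $B$ is nilpotent. The tuple
$$\bigoplus_{j=1}^p\bigl((A\oplus0_s)+\gamma_{\nu,j}\bigr)$$
is ASD. After a permutation of the basis, its scalar blocks form $s$ copies of $D_\nu$. We conjugate each of these copies to $B_\nu$, leaving the other blocks as they are. This shows that
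$$\bigoplus_{j=1}^p(A+\gamma_{\nu,j})\ \oplus\ B_\nu^{\oplus s}$$
is ASD. It remains to let $\nu$ tend to infinity.
\end{proof}

\begin{proposition}\label{prop:iterate}
Let $A$ be a nilpotent tuple of size $n$ such that $A\oplus0_s$ is ASD. Let $r=n+s$ and $m_j=(r^j-s^j)/n$. For every $j\geq1$ the tuple $A^{\oplus m_j}\oplus0_{s^j}$, of size $r^j$, is ASD.
\end{proposition}
\begin{proof}
For $j=1$ this is the hypothesis. For the induction step, apply Lemma~\ref{lem:recycle} to $B=A^{\oplus m_j}\oplus0_{s^j}$ and note that $m_{j+1}=r^j+sm_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:asd}]
Assume first that $A$ is nilpotent. We may assume that $n\geq2$. Take $r$ as in Proposition~\ref{prop:padding}, and let $s=r-n\geq2$ and $\theta=\log s/\log r<1$. The integers $m_j$ satisfy
$$m_1=1,\qquad m_j\geq r^{j-1},\qquad m_{j+1}=rm_j+s^j\leq2rm_j.$$
Let $J$ be the largest index such that $m_J\leq m$. The greedy algorithm writes $m=\sum_{j\leq J}c_jm_j$ with integers $0\leq c_j\leq2r$. By Proposition~\ref{prop:iterate}, $A^{\oplus m}\oplus0_e$ is ASD for
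$$e=\sum_{j\leq J}c_js^j\leq4rs^J\leq4r^2(r^{J-1})^\theta\leq4r^2m^\theta.$$

An arbitrary commuting tuple is conjugate to a direct sum of at most $n$ translates of nilpotent tuples, one for each joint generalized eigenspace. In the symmetric case this sum is orthogonal. We apply the nilpotent case to each summand and translate back, which turns the zero blocks into scalar blocks.
\end{proof}

\section{Orthogonal Waring decomposition}

A cubic form on a quadratic space $E$ belongs to $\OW$ if it is a linear combination of the cubes of an orthogonal basis of $E^*$, for the dual bilinear form. We omit the dimension from the notation. The closure $\overline{\OW}$ is stable under orthogonal direct sums.

\subsection{Closure properties from below}

The following lemma is a special case of the unitalisation construction of~\cite{BDS}. We give a direct proof.

\begin{lemma}\label{lem:cw}
For every $q\geq0$ we have $\CW_q\in\overline{\OW}$.
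\end{lemma}
\begin{proof}
For the dual form, the $x_l$ are orthonormal and are orthogonal to $y$ and $z$. The forms $y$ and $z$ are isotropic and $\langle y,z\rangle=1$. For $t\neq0$ the linear forms $z+tx_l$ are pairwise orthogonal and non-isotropic. Their orthogonal complement is the plane $P$ spanned by $z$ and $y'=y-t^{-1}\sum_lx_l$. We have
$$\CW_q+t\sum_lx_l^3=t^{-2}\sum_l(z+tx_l)^3+z^2(3y'-qt^{-2}z).$$
It is therefore enough to show that the last term, a cubic in the forms of $P$, lies in $\overline{\OW_2}$. Choose an isotropic $z'\in P$ with $\langle z,z'\rangle=1$, and write this term as $\alpha z^3+\beta z^2z'$. For $\eta\neq0$ the forms $\ell_\pm=z\pm\eta z'$ are an orthogonal basis of $P$, and
$$\alpha z^3+\beta z^2z'=\lim_{\eta\to0}\Bigl(\alpha\ell_+^3+\frac{\beta}{6\eta}(\ell_+^3-\ell_-^3)\Bigr).$$
\end{proof}

Let $\mathcal B$ be a finite-dimensional commutative associative algebra, possibly without unit. Let $\rho$ be a representation of $\mathcal B$ by self-adjoint operators on a quadratic space $M$. We equip $\mathcal B\oplus M\oplus\mathcal B^*$ with the quadratic form $2\xi(b)+\langle x,x\rangle$, and we consider the cubic form
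$$F_{\mathcal B,\rho}(b,x,\xi)=3\langle x,\rho(b)x\rangle+3\xi(b^2).$$
It depends continuously on $\rho$ and on the structure constants of $\mathcal B$.

\begin{lemma}\label{lem:split}
If $\mathcal B$ is isomorphic to a product of copies of $\cc$, then $F_{\mathcal B,\rho}\in\overline{\OW}$.
\end{lemma}
\begin{proof}
The primitive idempotents of $\mathcal B$ act as orthogonal projections onto pairwise orthogonal nondegenerate subspaces $M_1,\ldots,M_h$ of $M$. Use these idempotents as a basis of $\mathcal B$, and the dual basis for $\mathcal B^*$. Then $F_{\mathcal B,\rho}$ is the orthogonal direct sum of the forms $\CW_{\dim M_j}$ and of a zero form. Apply Lemma~\ref{lem:cw}.
\end{proof}

\subsection{Tensors with commuting slices}

For $a\in\cc^n$ let $T_a=\sum_ia_iT_i$, where $T_1,\ldots,T_n$ are the slices of $T$.

\begin{proof}[Proof of Theorem~\ref{th:ow}]
We begin with (ii). Contract the tensor~(\ref{eq:TCW}) with the vector given by $z=a$, $y=0$, $x_l=0$. The resulting self-adjoint operator is $T_a^{\oplus(m+2)}$. The slices of a tensor in $\overline{\OW}$ commute, since this is a closed condition which holds on $\OW$. Lemma~\ref{lem:commutator} then gives $(m+2)\rk(T_iT_j-T_jT_i)\leq2e$ for all $i,j$.

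Suppose now that the slices commute. As in~\cite{BDHR,Koi}, the product $a\cdot b=T_ab$ makes $V=\cc^n$ a commutative algebra. It is associative, since
$$a\cdot(b\cdot c)=T_aT_cb=T_cT_ab=(a\cdot b)\cdot c.$$

Fix an integer $\mu\geq1$. Theorem~\ref{th:asd} gives a symmetrically ASD tuple
$$A=(T_1,\ldots,T_n)^{\oplus\mu}\oplus D$$
of size $p=n\mu+O(\mu^{\theta_0})$, where $0\leq\theta_0<1$. Here and below the constants depend only on $n$. Write $A=\lim_\nu A_\nu$ with $A_\nu$ diagonal in an orthonormal basis. By perturbing the eigenvalues, we may assume that each matrix $A_{\nu,i}$ has $p$ distinct nonzero eigenvalues. Let $\chi_{\nu,i}$ and $\chi_i$ be the characteristic polynomials of $A_{\nu,i}$ and $A_i$.

Let $\mathcal P$ be the algebra of polynomials in $u_1,\ldots,u_n$ without constant term. Define
$$\mathcal B_\nu=\mathcal P\big/\bigl(u_i\chi_{\nu,i}(u_i)\bigr)_{i\leq n},\qquad\mathcal B=\mathcal P\big/\bigl(u_i\chi_i(u_i)\bigr)_{i\leq n},$$
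where the ideals are generated in $\cc[u_1,\ldots,u_n]$. These algebras have a common basis, made of the $h=(p+1)^n-1$ nonconstant monomials with exponents at most $p$. In this basis the structure constants of $\mathcal B_\nu$ converge to those of $\mathcal B$. The polynomials $u\chi_{\nu,i}(u)$ have simple roots. Hence $\mathcal B_\nu$ is the algebra of functions on a finite grid which vanish at the origin, and it is isomorphic to $\cc^h$.

Let $q=\lceil m/\mu\rceil$ and $M=(\cc^p)^q$. By the Cayley--Hamilton theorem, $u_i\mapsto A_{\nu,i}^{\oplus q}$ defines a representation of $\mathcal B_\nu$ on $M$. These representations converge to the representation $\rho:u_i\mapsto A_i^{\oplus q}$ of $\mathcal B$. By Lemma~\ref{lem:split}, $F_{\mathcal B,\rho}\in\overline{\OW}$.

We now recover~(\ref{eq:TCW}) from this form. Let $e_1,\ldots,e_n$ be the standard basis of $V$. The algebra map $\mathcal P\to V$ given by $u_i\mapsto e_i$ sends $u_i\chi_i(u_i)$ to $\chi_i(T_i)e_i$. This is zero because $T_i$ is a diagonal block of $A_i$. So we obtain an algebra map $\pi:\mathcal B\to V$. The space $M$ contains $q\mu\geq m$ copies of $V$. Make the substitution
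$$b=\sum_iz_iu_i,\qquad x=(x_1,\ldots,x_m)\in V^m\subseteq M,\qquad\xi=\langle y,\pi(\cdot)\rangle.$$
Then $\xi(b)=\langle y,z\rangle$, $\xi(b^2)=T(z,z,y)$ and $\langle x,\rho(b)x\rangle=\sum_lT(z,x_l,x_l)$. The substitution is therefore an isometric embedding, and it turns $F_{\mathcal B,\rho}$ into $T\boxtimes\CW_m$. Its image is nondegenerate, so it is a coordinate subspace in a suitable orthonormal basis. Its codimension is
$$e=2h+qp-n(m+2)=O(\mu^n+m\mu^{\theta_0-1}).$$
The choice $\mu=\lceil m^{1/(n+1)}\rceil$ gives $e=O(m^\theta)$ for some $\theta<1$.
\end{proof}

\section{Border rank of ordinary tensors}

\subsection{Cactus rank}

\begin{proof}[Proof of Theorem~\ref{th:cactus}]
Fix a space $E=E_1\otimes\cdots\otimes E_d$ and an integer $n$. We first show that there are constants $C$ and $\theta<1$ such that
\begin{equation}\label{eq:cactus}
\brk(T\otimes\Id_m)\leq nm+Cm^\theta
\end{equation}
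for all $m$ and all $T\in E$ with $\bcr(T)\leq n$. For fixed $m$ this is a closed condition on $T$. We may thus assume that $T$ lies in the span of a finite subscheme $Z$ of length at most $n$.

After a change of basis in each $E_i$, the scheme $Z$ lies in the affine chart parametrized by
$$\varphi(u)=(1,u^{(1)})\otimes\cdots\otimes(1,u^{(d)}),\qquad u\in\cc^k,\quad k=\sum_i(\dim E_i-1).$$
Let $Q=\cc[u]/I$ be the coordinate ring of $Z$. Every linear form $\xi\in E^*$ with $\xi\circ\varphi\in I$ vanishes on $T$. Hence there is a linear form $\lambda$ on $Q$ such that $\xi(T)=\lambda(\xi\circ\varphi)$ for all $\xi\in E^*$.

The coordinates of $\varphi$ are polynomials, so we can evaluate them on a commuting $k$-tuple $B$ of size $p$. This gives a tensor $\varphi(B)\in E\otimes M_p(\cc)$ of order $d+2$, which depends continuously on $B$. If $B$ is simultaneously diagonalizable, then $\varphi(B)=\sum_{j=1}^p\varphi(\gamma_j)\otimes P_j$, where the $\gamma_j$ are the joint eigenvalues and the $P_j$ are projections of rank one. Therefore $\brk(\varphi(B))\leq p$ whenever $B$ is ASD.

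Let $A$ be the tuple of multiplications by the variables on $Q$, and take $B=A^{\oplus m}\oplus D$ as in Theorem~\ref{th:asd}. The tensor $\varphi(B)$ is block diagonal, with $m$ blocks equal to $\varphi(A)$. Contracting $\varphi(A)$ with $1\in Q$ on one side and with $\lambda$ on the other gives $T$. Thus $T\otimes\Id_m$ is the image of $\varphi(B)$ under linear maps on the last two factors. This proves~(\ref{eq:cactus}).

The sequence $\brk(T\otimes\Id_m)$ is subadditive, so its quotient by $m$ has a limit $\tau$. By~(\ref{eq:cactus}), $\tau\leq\bcr(T)$. The tensor $T\otimes\Id_{qm}$ is obtained from $(T\otimes\Id_q)\otimes\Id_m$ by merging factors, which does not increase border rank. Applying~(\ref{eq:cactus}) to $T\otimes\Id_q$ and letting $m\to\infty$, we find that
$$\tau\leq\frac{\bcr(T\otimes\Id_q)}{q}\leq\frac{\brk(T\otimes\Id_q)}{q}$$
for every $q$. The right-hand side tends to $\tau$, so the two limits agree. The argument for $T^{[m]}$ is identical, since $T^{[qm]}$ is obtained from $T^{[q]}\otimes\Id_m$ by merging factors.
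\end{proof}

\begin{remark}
The usual cactus barrier is a consequence. Let $\Lambda$ be a linear map from $E$ to a space of matrices, which sends rank one tensors to matrices of rank at most $r$. Applying $\Lambda\otimes\mathrm{id}$ to $T\otimes\Id_m$ gives $m\rk\Lambda(T)\leq r\,\brk(T\otimes\Id_m)$. Hence $\rk\Lambda(T)\leq r\,\bcr(T)$.
\end{remark}

\subsection{Tensors of order three}

For tensors with an invertible slice, Strassen's commutativity equations turn out to characterize minimal amortized border rank.

\begin{corollary}
Let $T$ be a tensor whose slices $T_1,\ldots,T_k$ are $a\times b$ matrices, and let $\tau=\lim_m\brk(T^{[m]})/m$.
\begin{itemize}
\item[(i)] We have $\tau\leq a+b$, whatever the number of slices.
\item[(ii)] Suppose that $a=b$ and $T_1=\Id$. Then $\tau=a$ if and only if the slices commute.
\end{itemize}
\end{corollary}
\begin{proof}
For (i), apply Theorem~\ref{th:asd} to $N(T)$. For (ii), Strassen's inequality~\cite{Str} states that a tensor with slices $\Id_p,P,P'$ has border rank at least $p+\frac12\rk(PP'-P'P)$. It gives $\tau\geq a+\frac12\rk(T_iT_j-T_jT_i)$ for all $i,j$. If the slices commute, Theorem~\ref{th:asd} gives $\tau\leq a$.
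\end{proof}

\section{Matrix multiplication}

We identify a tuple with a matrix whose entries are linear forms. If $X$ is an $a\times b$ matrix of variables, the tensor $\MM(a,b,m)$ is then the matrix $X^{\oplus m}$.

Proposition~\ref{prop:iterate} converges quickly when the padding fills at most a fixed fraction of the initial tuple. We construct such a tuple for $N(X)$, of quasi-polynomial size.

\subsection{A diagonalizable matrix containing many copies of $X$}

Let $d\geq1$, $K=2^d$, $L=3d^2$ and $r=5^L$. In this subsection $X$ is a $K\times K$ matrix of variables.

\begin{proposition}\label{prop:design}
There is a matrix $\Delta(X)=G^{-1}D(X)G$ of size $r$, where $G\in GL_r(\zz)$ and $D(X)$ is a diagonal matrix of integer linear forms, with the following properties.
\begin{itemize}
\item[(i)] For some $m_0\geq r/(32K)$, the tuple $N(X)^{\oplus m_0}\oplus0_{r-2Km_0}$ is ASD.
\item[(ii)] For $m_1=\lceil r/(288dK)\rceil$, the matrix $X^{\oplus m_1}$ is a submatrix of $\Delta(X)$, with disjoint sets of row and column indices.
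\item[(iii)] One can compute $D(X)$, and apply $G$ or $G^{-1}$ to a vector, with $O(Lr)$ additions and subtractions.
\end{itemize}
\end{proposition}

The starting point is the smallest case of Sch\"onhage's identity. We let $X$ act on $d$ of the $L$ factors of a tensor power, and we add up many such operators. The sets of $d$ factors have small intersections on average. This is the idea behind the designs of Nisan and Wigderson~\cite{NW} and the random monotone formulas of Talagrand~\cite{Tal}. It ensures that a constant fraction of the basis vectors is an input for exactly one operator.

\begin{proof}
{\em The matrix.} Denote the standard basis of $\zz^5$ by $e_0,e_{11},e_{12},e_{21},e_{22}$, and let $P_{ij}$ be the coordinate projection onto $e_{ij}$. The five vectors
$$\alpha_j=e_0+e_{1j}+e_{2j},\qquad o=e_{11}-e_{12},\qquad\beta_i=e_{i1}\qquad(i,j\in\{1,2\})$$
form another basis of $\zz^5$. We call them {\em letters}. In this basis, the coordinate of a vector $w$ on $\beta_i$ is $w_{i1}+w_{i2}-w_0$. Therefore
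\begin{equation}\label{eq:gadget}
\text{the coordinate of }P_{ij}\alpha_{j'}\text{ on }\beta_{i'}\text{ is }\delta_{ii'}\delta_{jj'}.
\end{equation}
We give weight $-1$ to the $\alpha_j$, weight $0$ to $o$ and weight $1$ to the $\beta_i$.

The words of length $L$ form a basis of $(\zz^5)^{\otimes L}$. The weight $\wt(v)$ of a word is the sum of the weights of its letters. Arrange the $L$ positions in $d$ rows of length $3d$. A {\em transversal} $\sigma$ is a set with one position in each row. Index the rows and columns of $X$ by $\{1,2\}^d$, and set
$$\Delta_\sigma(X)=\sum_{\mathbf i,\mathbf j\in\{1,2\}^d}X_{\mathbf i\mathbf j}\prod_{l=1}^dP_{i_lj_l}^{(l)},$$
where $P^{(l)}$ acts as $P$ at the position of $\sigma$ in row $l$, and as the identity elsewhere. This operator is diagonal in the standard basis. Let $F=\lceil\frac18(5/2)^d\rceil$. For transversals $\sigma_1,\ldots,\sigma_F$ to be chosen below, we define $\Delta(X)$ as the matrix of $\sum_f\Delta_{\sigma_f}(X)$ in the basis of words.

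The entry of $\Delta_\sigma(X)$ in row $v'$ and column $v$ vanishes unless $v$ and $v'$ agree outside $\sigma$. In that case $\wt(v')-\wt(v)\leq2d$. Equality holds exactly when, on $\sigma$, the word $v$ reads $\alpha_{j_1}\cdots\alpha_{j_d}$ and $v'$ reads $\beta_{i_1}\cdots\beta_{i_d}$ for some $\mathbf i,\mathbf j$. The entry is then $X_{\mathbf i\mathbf j}$ by~(\ref{eq:gadget}).

Let $\Delta^+(X)$ be obtained from $\Delta(X)$ by keeping only the entries with $\wt(v')-\wt(v)=2d$. If $g_t$ multiplies each word $v$ by $t^{-\wt(v)}$, then $\Delta^+(X)=\lim_{t\to0}t^{2d}g_t\Delta(X)g_t^{-1}$. Hence $\Delta^+(X)$ is ASD.

\medskip
{\em The copies of $X$.} A {\em cell} is a pair $(f,u)$, where $1\leq f\leq F$ and $u$ assigns a letter to each position outside $\sigma_f$. Its $K$ {\em inputs} are the words obtained by completing $u$ with letters $\alpha_j$. Its $K$ {\em outputs} are obtained by completing $u$ with letters $\beta_i$. The cell is {\em good} if $|\wt(u)|\leq4d$ and if, for every $f'\neq f$, the letters of $u$ on $\sigma_{f'}\setminus\sigma_f$ are neither all $\alpha$'s nor all $\beta$'s. In particular these sets must be nonempty.

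An input of a good cell $(f,u)$ consists of $\alpha$'s on $\sigma_{f'}$ only for $f'=f$, and it consists of $\beta$'s on no $\sigma_{f'}$. The symmetric statement holds for outputs. So all the inputs and outputs of all the good cells are distinct words. Moreover $\Delta^+(X)$ maps the inputs of a good cell into the span of the outputs of the same cell, with matrix $X$. If there are $m_0$ good cells, the submatrix of $\Delta^+(X)$ indexed by their outputs and inputs is therefore $X^{\oplus m_0}$.

\medskip
{\em Counting good cells.} Choose the transversals independently and uniformly at random. Fix $f$ and choose $u$ uniformly. For $f'\neq f$, the probability that $u$ has only $\alpha$'s on $\sigma_{f'}\setminus\sigma_f$ is
$$\Bigl(\frac1{3d}+\Bigl(1-\frac1{3d}\Bigr)\frac25\Bigr)^d=\Bigl(\frac25\Bigr)^d\Bigl(1+\frac1{2d}\Bigr)^d\leq2\Bigl(\frac25\Bigr)^d,$$
since the $d$ rows are independent. The same holds for $\beta$'s. The probability that one of these events occurs for some $f'$ is at most $4(F-1)(2/5)^d\leq1/2$. The weight of $u$ has mean $0$ and variance at most $L\leq4d^2$. By Chebyshev's inequality, $|\wt(u)|>4d$ with probability at most $1/4$. The expected number of good cells is thus at least
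$$\tfrac14F\,5^{L-d}\geq\frac{r}{32K}.$$
We fix transversals for which $m_0\geq r/(32K)$.

\medskip
{\em Conclusion.} Property (i) follows from Lemma~\ref{lem:corner}. On good cells, $\wt(u)$ takes at most $8d+1\leq9d$ values. So there are $m_1$ good cells with the same value $w$. Their inputs have weight $w-d$ and their outputs have weight $w+d$. On these rows and columns $\Delta(X)$ agrees with $\Delta^+(X)$, which proves (ii).

The $L$-th Kronecker power of a fixed $5\times5$ integer matrix can be applied with $O(L5^L)$ additions and subtractions, one factor at a time. This takes care of $G$ and $G^{-1}$. Let $\mathbf1\in\zz^5$ be the all-ones vector. The diagonal of $D(X)$ is a sum of $FK^2\leq r$ terms. Each is an entry of $X$ times a tensor product of vectors taken from $\mathbf1,e_{11},e_{12},e_{21},e_{22}$. After collecting equal products, one more Kronecker power computes this diagonal. This proves (iii).
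\end{proof}

\subsection{Border rank}

\begin{proof}[Proof of Theorem~\ref{th:mm}(i)]
Let $X$ be an $a\times b$ matrix of variables. Take the smallest $d\geq1$ such that $K=2^d\geq\max(a,b)$. Then $a+b\geq K/2$. By Proposition~\ref{prop:design}(i) and Lemma~\ref{lem:corner}, applied to $a\times b$ submatrices, the tuple $N(X)^{\oplus m_0}\oplus0_s$ is ASD, where
$$s=r-(a+b)m_0\leq\tfrac{63}{64}\,r.$$
Proposition~\ref{prop:iterate}, applied to $A=N(X)^{\oplus m_0}$, gives for every $j\geq1$
$$\brk(\MM(a,b,\mu))\leq r^j,\qquad\text{where}\quad\mu=\frac{r^j-s^j}{a+b}.$$
Choose $j=O(\log(1/\epsilon))$ such that $(63/64)^j\leq\epsilon/4$. If $m\geq4r^j/\epsilon$, we split the columns into $\lceil m/\mu\rceil$ groups and obtain
$$\brk(\MM(a,b,m))\leq(m+\mu)\frac{r^j}{\mu}\leq\frac{1+\epsilon/4}{1-\epsilon/4}\,(a+b)m\leq(1+\epsilon)(a+b)m.$$
Since $\log r=O(\log^2n)$, this proves the upper bound.

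For the lower bound we use a Koszul flattening, as in~\cite{LO}. Let $p=a+b-1$. Choose $v_1,\ldots,v_p\in\cc^a$ and $w_1,\ldots,w_p\in\cc^b$ such that any $a$ of the $v_i$, and any $b$ of the $w_i$, form a basis. Let $T$ be the tensor with slices $v_iw_i^T$. Then $T^{[m]}$ is obtained from $\MM(a,b,m)$ by a linear substitution in $X$.

To a tensor $S$ with slices $S_1,\ldots,S_p$ we associate the linear map
$$\Phi(S):\omega\otimes y\longmapsto\sum_{i=1}^p(e_i\wedge\omega)\otimes S_iy,\qquad\omega\in\textstyle\bigwedge^{a-1}\cc^p.$$
It is linear in $S$, and it has rank $\binom{p-1}{a-1}$ when $S$ has rank one. The map $\Phi(T)$ factors through the space whose basis is the set of pairs $(I,i)$ with $|I|=a-1$ and $i\notin I$:
$$e_I\otimes y\longmapsto\sum_{i\notin I}(w_i^Ty)\,(I,i),\qquad(I,i)\longmapsto(e_i\wedge e_I)\otimes v_i.$$
The first map is bijective because the complement of $I$ has $b$ elements. The second is bijective because $I\cup\{i\}$ has $a$ elements. Since $\Phi(T^{[m]})=\Phi(T)^{\oplus m}$, we conclude that
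$$\brk(T^{[m]})\geq mb\binom{p}{a-1}\Big/\binom{p-1}{a-1}=mp.$$
\end{proof}

\subsection{Exact algorithms}

For exact algorithms we cannot pass to the limit as in Lemma~\ref{lem:recycle}. A one-step substitute is available, at the price of a constant factor.

\begin{proof}[Proof of Theorem~\ref{th:mm}(ii) and (iii)]
Take $K=2^d$ with $n\leq K<2n$. By Proposition~\ref{prop:design}(ii), we can multiply $X$ by $m_1$ vectors by applying $G$, $D(X)$ and $G^{-1}$ to a single vector of length $r$. This takes $O(Lr)$ operations. For $m\geq r$, the total cost of $\lceil m/m_1\rceil$ such steps is
$$O(Lrm/m_1)=O(d^3Km)=O(nm\log^3n).$$
This proves (iii).

For (ii), let $X$ be an $n\times n$ matrix of variables, padded with zeros to size $K$ when forming $\Delta(X)$. The matrix $\Delta(X)$ contains $X^{\oplus m_1}$ on disjoint sets $I$ and $J$ of rows and columns. Let $p=|I|+|J|=2nm_1$. We have
$$\frac{r}{288d}\leq p\leq\frac{r}{144}+2K\leq\frac r{20},$$
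so $q=\lfloor r/p\rfloor$ lies between $20$ and $288d$. Consider the matrix of size $r^q$
$$\Sigma(X)=\sum_{l=1}^q\Id_r^{\otimes(l-1)}\otimes\Delta(X)\otimes\Id_r^{\otimes(q-l)}.$$
It is diagonalized by $G^{\otimes q}$, so its tensor rank is at most $r^q$.

Its rows and columns are indexed by sequences of $q$ words. Keep the rows with one term in $I$ and all other terms outside $I\cup J$. Keep the columns with one term in $J$ and all other terms outside $I\cup J$. An entry of $\Sigma(X)$ vanishes if its row and column differ in two places. For a nonzero entry in our submatrix, the term in $I$ and the term in $J$ must therefore be in the same place, and the other terms must agree. The entry is then the corresponding entry of $\Delta(X)$. Hence the submatrix is $X^{\oplus\mu}$ with $\mu=m_1q(r-p)^{q-1}$.

Since $p/r\leq1/q$, we have $(1-p/r)^{q-1}\geq(1-1/q)^{q-1}\geq1/\mathrm e$. Thus
$$\frac{r^q}{\mu}\leq\frac{\mathrm e\,r}{qm_1}\leq\mathrm e\cdot\frac{q+1}{q}\cdot2n\leq5.71\,n.$$
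For $m\geq20r^q$ we obtain
$$R(\MM(n,n,m))\leq\lceil m/\mu\rceil\,r^q\leq1.05\cdot5.71\,nm\leq6nm.$$
Since $\log r^q=O(d^3)$, this proves (ii).
\end{proof}

\end{document}
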